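\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[0]{label=(\roman*)}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\mathcal{H}\textit{om}}
\DeclareMathOperator{\sExt}{\mathcal{E}\textit{xt}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CC}{\mathsf{C}}
\DeclareMathOperator{\WW}{\mathsf{W}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\sym}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\reg}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
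\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Tautological bundles and the top wedge power]{The McKay correspondence for tautological bundles via the top wedge power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krug's description of tautological objects, and of wedge powers of tautological bundles of line bundles, under the derived McKay correspondence for Hilbert schemes of points on surfaces. The point is to treat all wedge powers at once, by one homomorphism of graded algebras. It is bijective in top degree because alternating tensors are sums of determinants, and the perfect pairing of the exterior algebra gives the other degrees. As an application, we derive Krug's formula for the extension groups between these wedge powers from classical vanishing and duality theorems. Neither proof uses the $n!$ theorem or the Bridgeland--King--Reid equivalence.
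\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth quasi-projective complex surface. The McKay correspondence compares sheaves on the Hilbert scheme $X^{[n]}$ of $n$ points with $\sym_n$-equivariant sheaves on $X^n$. The two spaces are linked by the isospectral Hilbert scheme $\cZ\subset X^{[n]}\times X^n$ and its projections
\[
X^{[n]}\xleftarrow{\ q\ }\cZ\xrightarrow{\ p\ }X^n\,.
\]
Haiman's $n!$ theorem \cite{Hai01} says that $q$ is flat. Together with the work of Bridgeland, King and Reid \cite{BKR}, it implies that $\reg_\cZ$ is the kernel of a derived equivalence.

To compute with this equivalence, one needs to know what it does to natural bundles on $X^{[n]}$, in the first place to the tautological bundles $F^{[n]}$. Scala \cite{Sca} described their images under $\bR p_*q^*$ by explicit complexes. Krug \cite{Kru18} found that the answer is much simpler for the functor
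\[
\Psi\colon \D_{\sym_n}(X^n)\to \D(X^{[n]})\quad,\quad \Psi(A)=(q_*\bL p^*A)^{\sym_n}\,.
\]
To state his result, we set, for $F\in \D(X)$ and $L\in \Pic X$,
\[
\CC(F):=\bigoplus_{i=1}^n\pr_i^*F\quad,\quad
\WW^k(L):=\bigoplus_{\substack{I\subset\{1,\dots,n\}\\ |I|=k}}\pr_I^*(L^{\boxtimes k})\,.
\]
The group permutes the summands, and the action of $\sym_I$ on the $I$-th summand of $\WW^k(L)$ is twisted by the sign character.

\begin{theorem}[{\cite[Thm.\ 1.1]{Kru18}}; Theorems \ref{thm:wedge} and \ref{thm:taut} below]\label{thm:main}\leavevmode
\begin{enumerate}
\item There is an isomorphism $\Psi(\CC(F))\cong F^{[n]}$, functorial in $F\in \D(X)$. In particular, this holds for all coherent sheaves $F$.
\item There is an isomorphism $\Psi(\WW^k(L))\cong\wedge^kL^{[n]}$ for all $L\in\Pic X$ and $0\le k\le n$.
\end{enumerate}
\end{theorem}

The proof in \cite[Sect.\ 3]{Kru18}, which is the only one we know of, works with one $k$ at a time. It uses that the fibres of $q$ are $\sym_n$-clusters, which is Haiman's theorem, and Weyl's theorem on multisymmetric polynomials to embed $\cZ/\sym_{n-k}$ into $X^{[n]}\times X^k$. It then expresses $\wedge^kL^{[n]}$ through the $k$-fold fibre power of the universal subscheme, and compares the two families using the reducedness of that fibre power.

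Our proof needs none of these ingredients. Since $\WW^k(L)=\wedge^k\CC(L)$, evaluation of sections at the $n$ points gives a homomorphism of graded \emph{algebras}
\[
\alpha\colon \wedge^\bullet L^{[n]}\to\bigoplus_{k=0}^n\Psi(\WW^k(L))\,.
\]
In degree $n$ it is bijective, because every alternating tensor is a sum of determinants. Multiplication into degree $n$ then provides a left inverse of $\alpha$ in every degree. The two sides are torsion-free of the same rank, so (ii) follows. Part (i) is the case $k=1$, applied to a locally free resolution. The complete argument is in Section \ref{sec:taut}.

Both steps have classical models. The description of $\det\reg_X^{[n]}$ by alternating functions underlies Haiman's construction of the Hilbert scheme as a blow-up \cite{Hai98}; see also Ekedahl and Skjelnes \cite{ES}. The passage from top degree to all degrees is modelled on Solomon's computation of the invariant differential forms of a reflection group \cite{Sol}. Our contribution is to apply this device to the algebra above.

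The main application of Theorem \ref{thm:main} in \cite{Kru18} is the following formula. The cases $k=0$ and $k=\ell=1$ go back to \cite{Sca} and \cite{Kru14}.

\begin{theorem}[{\cite[Thm.\ 1.2]{Kru18}}; Section \ref{subsect:formula} below]\label{thm:Ext}
For $K,L\in\Pic X$ and $0\le k,\ell\le n$, the graded vector space $\Ext^*(\wedge^kK^{[n]},\wedge^\ell L^{[n]})$ is functorially isomorphic to
\[
\bigoplus_{i=\max\{0,k+\ell-n\}}^{\min\{k,\ell\}}S^i\Ext^*(K,L)\otimes\wedge^{k-i}\Ho^*(K^\vee)\otimes\wedge^{\ell-i}\Ho^*(L)\otimes S^{n+i-k-\ell}\Ho^*(\reg_X)\,.
\]
\end{theorem}

If one grants that $\Psi$ is an equivalence, as is done in \cite{Kru18}, this follows from Theorem \ref{thm:main} and the K\"unneth formula. However, the equivalence rests on \cite{BKR} and on the $n!$ theorem, whose known proofs are substantial; see \cite{Gri} for a recent one. In Section \ref{sec:Ext}, we replace both by a short argument with Kawamata--Viehweg vanishing and duality. We do not reprove that $\Psi$ is an equivalence, as neither theorem requires it.

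\section{Preliminaries}

\subsection{General conventions}
We work over $\IC$, and varieties are integral. We fix $n\ge1$ and write $G:=\sym_n$. Taking $G$-invariants is exact. The bounded derived categories of coherent and of $G$-equivariant coherent sheaves are denoted by $\D$ and $\D_G$. A functor is derived only if it carries an $\bR$ or an $\bL$. Symmetric and wedge powers of graded vector spaces are formed with the Koszul sign rule.

\subsection{Hilbert schemes and tautological objects}
The Hilbert scheme $X^{[n]}$ is a smooth variety of dimension $2n$; see \cite{Fog}. Let $\pi\colon X^n\to X^{(n)}:=X^n/G$ be the quotient and $\mu\colon X^{[n]}\to X^{(n)}$ the Hilbert--Chow morphism. The latter is projective, and it is an isomorphism over the open set $U$ of sums of $n$ distinct points. We also regard $U$ as a subset of $X^{[n]}$.

Let $e\colon\Xi\to X^{[n]}$ and $f\colon\Xi\to X$ be the projections from the universal subscheme. The morphism $e$ is finite and flat of degree $n$. The \emph{tautological object} of $F\in\D(X)$ is $F^{[n]}:=e_*\bL f^*F$. If $F$ is a vector bundle of rank $r$, then $F^{[n]}$ is a vector bundle of rank $nr$.

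\subsection{The McKay functor}\label{subsect:Psi}
Let $\cZ\subset X^{[n]}\times X^n$ be the closure, with its reduced structure, of
\[
\bigl\{(\{x_1,\dots,x_n\},x_1,\dots,x_n)\mid x_i\ne x_j\text{ for }i\neq j\bigr\}\cong\pi^{-1}(U)\,.
\]
This is the scheme used in \cite{Kru18}. Indeed, the universal family of clusters considered there is flat over $X^{[n]}$, so it is the closure of its part over $U$. We will only use the definition just given.

The scheme $\cZ$ is integral. The diagram
\[
\xymatrix{
\cZ\ar[r]^p\ar[d]_q & X^n\ar[d]^\pi\\
X^{[n]}\ar[r]^\mu & X^{(n)}
}
\]
commutes, and the maps $(q,\pr_i\circ p)$ factor through morphisms $r_i\colon\cZ\to\Xi$, because both statements are true over $U$. As $\pi$ is finite, so is $q$. Over $U$, the morphism $q$ is the $G$-torsor $\pi^{-1}(U)\to U$.

Let $A$ be an equivariant vector bundle on $X^n$. The coherent sheaf $\Psi(A)=(q_*p^*A)^G$ is \emph{torsion-free}, since $\cZ$ is integral and dominates $X^{[n]}$. Over $U$, it is the descent of $A$ along the torsor. In particular, it has \emph{the same rank as $A$}.

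\subsection{Reduction to affine surfaces}\label{subsect:affine}
Let finitely many vector bundles on $X$ be given. Every finite subset of $X$ has an affine open neighbourhood $X'$ on which they are all trivial, because $X$ is quasi-projective and projective modules of constant finite rank over a semi-local ring are free. The resulting open sets $X'^{(n)}$ cover $X^{(n)}$, and restricting the above constructions over $X'^{(n)}$ amounts to replacing $X$ by $X'$. Hence, to prove a statement which is local on $X^{(n)}$ or on $X^{[n]}$, we may assume that $X$ is affine and that the given bundles are trivial.

\section{Tautological bundles under the McKay functor}\label{sec:taut}

In this section, we prove Theorem \ref{thm:main}.

\subsection{The evaluation map}
Let $F$ be a vector bundle on $X$. A section $t$ of $F^{[n]}$ over an open set $V$ is a section of $f^*F$ over $e^{-1}(V)$. The tuple $(r_1^*t,\dots,r_n^*t)$ is a section of $p^*\CC(F)$ over $q^{-1}(V)$. It is invariant, since $G$ permutes the $r_i$. This defines a homomorphism, natural in $F$,
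\begin{equation}\label{eq:ev}
\alpha_1\colon F^{[n]}\to\Psi(\CC(F))\quad,\quad t\mapsto(r_1^*t,\dots,r_n^*t)\,.
\end{equation}

Now let $L$ be a line bundle. The formula for the wedge power of a direct sum gives $\wedge^k\CC(L)=\WW^k(L)$, including the signs in the linearisation. Therefore
\[
\cA:=\bigoplus_{k=0}^n\cA^k\quad,\quad \cA^k:=\Psi(\WW^k(L))=\bigl(q_*\wedge^kp^*\CC(L)\bigr)^G
\]
is a graded $\reg_{X^{[n]}}$-algebra under the wedge product. Its sections of degree one square to zero, so $\alpha_1$ extends to a homomorphism of graded algebras $\alpha\colon\wedge^\bullet L^{[n]}\to\cA$. We denote its components, which are natural in $L$, by $\alpha_k\colon\wedge^kL^{[n]}\to\cA^k$.

\begin{lemma}\label{lem:top}
The map $\alpha_n$ is an isomorphism.
\end{lemma}
\begin{proof}
A surjection from a line bundle onto a sheaf of rank one on a variety is bijective, so it is enough to prove surjectivity. We may assume that $X=\Spec R$ and $L=\reg_X$. Let $V=\Spec S$ be an affine open subset of $X^{[n]}$. Then $\cA^n(V)$ consists of the anti-invariant functions on the closed subscheme $q^{-1}(V)\subset V\times X^n$. Each of them lifts to $S\otimes R^{\otimes n}$, and by averaging we can take the lift to be anti-invariant. Hence $\cA^n(V)$ is spanned over $S$ by the restrictions of the determinants
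\[
\sum_{\sigma\in G}\sgn(\sigma)\,s_{\sigma(1)}\otimes\dots\otimes s_{\sigma(n)}=\det(\pr_i^*s_j)_{i,j}\quad,\quad s_1,\dots,s_n\in R\,.
\]
By \eqref{eq:ev}, such a restriction equals $\alpha_1(f^*s_1)\wedge\dots\wedge\alpha_1(f^*s_n)$, which lies in the image of $\alpha_n$.
\end{proof}

\subsection{Wedge powers and tautological objects}

\begin{theorem}\label{thm:wedge}
For $L\in\Pic X$ and $0\le k\le n$, the map $\alpha_k\colon\wedge^kL^{[n]}\to\Psi(\WW^k(L))$ is an isomorphism.
\end{theorem}
\begin{proof}
Since $L^{[n]}$ is locally free of rank $n$, the wedge product identifies $\wedge^kL^{[n]}$ with $\sHom(\wedge^{n-k}L^{[n]},\wedge^nL^{[n]})$. Using this and Lemma \ref{lem:top}, we define $\beta\colon\cA^k\to\wedge^kL^{[n]}$ by
\[
\beta(a)\wedge t=\alpha_n^{-1}\bigl(a\wedge\alpha_{n-k}(t)\bigr)\quad\text{for all local sections $t$ of $\wedge^{n-k}L^{[n]}$.}
\]
As $\alpha$ is multiplicative, we have $\beta\circ\alpha_k=\id$, so that $\cA^k\cong\wedge^kL^{[n]}\oplus\ker\beta$. By Section \ref{subsect:Psi}, the sheaf $\cA^k$ is torsion-free of rank $\binom nk$. Thus $\ker\beta$ is torsion-free of rank zero, which means that it vanishes.
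\end{proof}

\begin{theorem}\label{thm:taut}
The map \eqref{eq:ev} induces an isomorphism $F^{[n]}\cong\Psi(\CC(F))$, functorial in $F\in\D(X)$.
\end{theorem}
\begin{proof}
Let first $F$ be a vector bundle. To see that \eqref{eq:ev} is bijective, we may assume that $F$ is trivial, and then the case $k=1$ of Theorem \ref{thm:wedge} applies to each summand. Since $X$ is smooth and quasi-projective, $\D(X)$ is obtained from the bounded complexes of vector bundles by inverting quasi-isomorphisms. On such complexes both functors are computed term by term, as $e$ and $q$ are finite. Hence the natural isomorphism \eqref{eq:ev} extends to $\D(X)$.
\end{proof}

\section{Extension groups}\label{sec:Ext}

To prove Theorem \ref{thm:Ext}, we compute the derived direct image of $\sHom(\wedge^kK^{[n]},\wedge^\ell L^{[n]})$ on $Y:=X^{(n)}$. We write $\pi_*^G(A):=(\pi_*A)^G$, and we abbreviate `maximal Cohen--Macaulay' to MCM.

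\subsection{Homomorphisms}
The following is a standard argument; compare \cite{BK}.

\begin{lemma}\label{lem:Hom}
For equivariant vector bundles $A$ and $B$ on $X^n$, the functor $\Psi$ induces an isomorphism of MCM sheaves
\[
\gamma\colon\pi_*^G\sHom(A,B)\xrightarrow{\ \cong\ }\mu_*\sHom(\Psi(A),\Psi(B))\,.
\]
\end{lemma}
\begin{proof}
Both sheaves are torsion-free, and $\gamma$ is an isomorphism over $U$ by descent. Hence $\gamma$ is injective. A section $\varphi$ of the target over an open set $V\subset Y$ gives an equivariant homomorphism $A\to B$ over $\pi^{-1}(V\cap U)$. The complement of $\pi^{-1}(U)$ in the smooth variety $X^n$ has codimension at least two, so this homomorphism extends to an equivariant homomorphism $\psi$ over $\pi^{-1}(V)$. By torsion-freeness, $\gamma(\psi)=\varphi$. Finally, $\pi_*\sHom(A,B)$ is MCM, since $\pi$ is finite and surjective and $X^n$ is smooth. The source of $\gamma$ is a direct summand of this sheaf.
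\end{proof}

In particular, $\reg_Y=\pi_*^G\reg_{X^n}$ is Cohen--Macaulay. Let $\omega_Y$ be its dualising sheaf.

\subsection{Higher direct images}
We use the following classical results.
\begin{enumerate}[label=(\alph*)]
\item\label{crepant} If $\omega_X$ is trivial, then so is $\omega_{X^{[n]}}$; see \cite{Bea} or \cite[Sect.\ 7.4]{BrKu}.
\item\label{semismall} The morphism $\mu$ is semi-small: $2\dim\mu^{-1}(y)\le\dim\reg_{Y,y}$ for every, not necessarily closed, point $y\in Y$. Indeed, the cycles supported on exactly $m$ points form a stratum of codimension $2(n-m)$, over which the fibres have dimension $n-m$ by \cite{Bri}.
\item\label{KV} If $D$ is a globally generated line bundle on $X^{[n]}$, then $R^i\mu_*(\omega_{X^{[n]}}\otimes D)=0$ for $i>0$. This is relative Kawamata--Viehweg vanishing \cite[Thm.\ 1-2-3]{KMM}: the bundle $D$ is $\mu$-nef, and it is $\mu$-big because $\mu$ is birational.
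\item\label{GD} For a vector bundle $E$ on $X^{[n]}$, we have $\bR\mu_*(E^\vee\otimes\omega_{X^{[n]}})\cong\bR\sHom(\bR\mu_*E,\omega_Y)$. This is Grothendieck duality \cite[Thm.\ III.11.1]{Har}.
\item\label{LD} Let $y\in Y$, let $\fm\subset\reg_{Y,y}$ be the maximal ideal, and set $c=\dim\reg_{Y,y}$. For a bounded complex $N$ of finitely generated $\reg_{Y,y}$-modules, $\Ho^i_\fm(N)$ is the Matlis dual of $\Ext^{c-i}(N,\omega_{Y,y})$. This is local duality \cite[Thm.\ V.6.2]{Har}. In particular, $\sExt^i(M,\omega_Y)=0$ for $i>0$ if $M$ is an MCM sheaf.
\end{enumerate}
It is well known that \ref{GD} and \ref{LD} relate the MCM property to the vanishing of higher direct images; see \cite{Xu1,Xu2} for closely related statements on symplectic resolutions. This does not control the cohomology in the degree equal to the dimension of the fibre. For that degree, we use the perfect pairing of the exterior algebra a second time.

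\begin{prop}\label{prop:vanishing}
For $K,L\in\Pic X$ and $i>0$, we have $R^i\mu_*\sHom(\wedge^\bullet K^{[n]},\wedge^\bullet L^{[n]})=0$.
\end{prop}
\begin{proof}
By Section \ref{subsect:affine}, we may assume that $X$ is affine and that $K$, $L$ and $\omega_X$ are trivial. Then $\omega_{X^{[n]}}$ is trivial by \ref{crepant}. The bundle $T:=\reg_X^{[n]}$ is generated by the functions on $X$, as $\Xi$ is closed in $X^{[n]}\times X$. We set
\[
D:=\wedge^nT\quad,\quad E:=\sHom(\wedge^\bullet T,\wedge^\bullet T)\,.
\]
By Theorem \ref{thm:wedge} and Lemma \ref{lem:Hom}, the sheaves $\mu_*E$ and $\mu_*D=\mu_*\sHom(\wedge^0T,\wedge^nT)$ are MCM. By \ref{KV}, we have $\bR\mu_*D=\mu_*D$. Hence \ref{GD} and \ref{LD} give
\begin{equation}\label{eq:Dvee}
R^i\mu_*(D^\vee)\cong\sExt^i(\mu_*D,\omega_Y)=0\quad\text{for $i>0$.}
\end{equation}
The wedge pairing shows that $E\cong\wedge^\bullet T\otimes\wedge^\bullet T\otimes D^\vee$. Thus $E$ is a quotient of a finite direct sum of copies of $D^\vee$.

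Suppose that $\bigoplus_{i>0}R^i\mu_*E$ is non-zero, and let $y$ be a generic point of its support. Set
\[
N:=(\bR\mu_*E)_y\quad,\quad c:=\dim\reg_{Y,y}\quad,\quad d:=\dim\mu^{-1}(y)\,.
\]
The modules $\Ho^i(N)$ for $i>0$ have finite length and are not all zero. By the theorem on formal functions, $(R^i\mu_*(-))_y$ vanishes on coherent sheaves for $i>d$. It follows that $d\ge1$ and that $(R^d\mu_*(-))_y$ is right exact. Together with \eqref{eq:Dvee}, this gives
\begin{equation}\label{eq:high}
\Ho^i(N)=0\quad\text{for $i\ge d$.}
\end{equation}

Now let $0<i<d$. The truncation $\tau_{>0}N$ has cohomology of finite length, so that $\Ho^i_\fm(\tau_{>0}N)=\Ho^i(N)$. Hence the triangle $\Ho^0(N)\to N\to\tau_{>0}N$ yields an exact sequence
\[
\Ho^i_\fm(N)\to\Ho^i(N)\to\Ho^{i+1}_\fm(\Ho^0(N))\,.
\]
By \ref{semismall}, we have $i+1<c$ and $c-i>d$. The first inequality shows that the right-hand term vanishes, as $\Ho^0(N)$ is MCM. Since $E\cong E^\vee$, the left-hand term is the Matlis dual of $\Ho^{c-i}(N)$ by \ref{GD} and \ref{LD}. It vanishes by the second inequality and \eqref{eq:high}. We conclude that $\Ho^i(N)=0$ for all $i>0$, a contradiction.
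\end{proof}

\subsection{The formula for the extension groups}\label{subsect:formula}
It remains to count orbits, which we do as in \cite[Prop.\ 4.1]{Kru18}.

\begin{proof}[Proof of Theorem \ref{thm:Ext}]
Theorem \ref{thm:wedge}, Lemma \ref{lem:Hom} and Proposition \ref{prop:vanishing} give
\[
\bR\mu_*\sHom(\wedge^kK^{[n]},\wedge^\ell L^{[n]})\cong\pi_*^G\sHom(\WW^k(K),\WW^\ell(L))\,.
\]
Taking cohomology, we get
\[
\Ext^*(\wedge^kK^{[n]},\wedge^\ell L^{[n]})\cong\Bigl(\bigoplus_{|I|=k,\ |J|=\ell}\Ext^*\bigl(\pr_I^*K^{\boxtimes k},\pr_J^*L^{\boxtimes\ell}\bigr)\Bigr)^G\,.
\]
The $G$-orbits of pairs $(I,J)$ are classified by $i=|I\cap J|$, which ranges from $\max\{0,k+\ell-n\}$ to $\min\{k,\ell\}$. Each orbit contributes the invariants of one of its summands under the stabiliser $\sym_i\times\sym_{k-i}\times\sym_{\ell-i}\times\sym_{n+i-k-\ell}$. By the K\"unneth formula, this summand is
\[
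\Ext^*(K,L)^{\otimes i}\otimes\Ho^*(K^\vee)^{\otimes k-i}\otimes\Ho^*(L)^{\otimes\ell-i}\otimes\Ho^*(\reg_X)^{\otimes n+i-k-\ell}\,.
\]
The four factors of the stabiliser permute the tensor factors in the four blocks. The signs coming from $\WW^k(K)$ and $\WW^\ell(L)$ cancel on the first block. Exactly one of them occurs on each of the two middle blocks, and none on the last. Hence the invariants of the four blocks are $S^i$, $\wedge^{k-i}$, $\wedge^{\ell-i}$ and $S^{n+i-k-\ell}$, as asserted. All isomorphisms used are natural in $K$ and $L$.
\end{proof}

\section{Further remarks}

\begin{remark}
The formulae of \cite[Cor.\ 4.2]{Kru18} which involve arbitrary tautological objects do not need the McKay equivalence either. Let $A$ and $B$ be bounded complexes whose terms are of the form $\WW^k(L)$, or $\CC(F)$ for a vector bundle $F$. Locally over $Y$, these terms are direct sums of bundles $\WW^k(\reg_X)$. By Proposition \ref{prop:vanishing}, the complex $\sHom^\bullet(\Psi(A),\Psi(B))$ therefore has $\mu_*$-acyclic terms. By Lemma \ref{lem:Hom}, its direct image is $\pi_*^G\sHom^\bullet(A,B)$. Thus $\Hom^*(\Psi(A),\Psi(B))\cong\Hom^*(A,B)^G$, and the right-hand side is computed by the K\"unneth formula as above.
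\end{remark}

\begin{remark}
Section \ref{sec:taut} uses neither the smoothness of $X^{[n]}$ nor the dimension of $X$. Hence Theorem \ref{thm:main} holds, with the same proof, for a smooth quasi-projective variety $X$ of any positive dimension, provided that $X^{[n]}$ is replaced by the reduced closure of $U$ in the Hilbert scheme. This includes the cases of curves and of Hilbert squares discussed in \cite[Sect.\ 6.1]{Kru18}. Section \ref{sec:Ext}, in contrast, is specific to surfaces.
\end{remark}

\end{document}
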